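# Sharp rigidity and jet determination for CR manifolds of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beloshapka's rigidity conjecture, now a theorem, concerns CR manifolds of length $l\ge3$ whose brackets are free up to order $l-1$. We prove that freeness up to order 3 already forces automorphisms to be determined by their 1-jets, whatever the length. If the brackets are free up to order $K\ge 3$, the model has no infinitesimal automorphisms of weight $j\ge\lfloor l/K\rfloor$, and this bound is sharp. We also prove 2-jet determination for every smooth strictly pseudoconvex generic submanifold of finite type. No homogeneity or constancy of type is assumed.

## 1. Introduction

Let $M\subset\mathbb C^{n+k}$ be a $C^\infty$ generic submanifold of CR dimension $n\geq1$, with complex tangent bundle $D$. Let $D^r_p$ be the span of the values at $p$ of brackets of at most $r$ sections of $D$. Throughout, $M$ is of *finite type* at $p$. Its *length* is the least $l$ with $D^l_p=T_pM$. Put $k_r=\dim D^r_p-\dim D^{r-1}_p$.

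Let $\mathfrak f$ be the complex Lie algebra with generators $e_1,\dots,e_n,\bar e_1,\dots,\bar e_n$ and relations $[e_a,e_b]=[\bar e_a,\bar e_b]=0$, graded by bracket length. Since $T^{1,0}M$ has a commuting frame,
$$\dim D^K_p\le\dim\mathfrak f_{\le K}.\tag{1}$$
We call $M$ **$K$-free** at $p$ if equality holds. Thus 3-free means $k_2=n^2$ and $k_3=n^2(n+1)$. *Totally nondegenerate* means $(l-1)$-free.

A covector $\xi\in T_p^*M$ annihilating $D_p$ is *definite* if its Levi form is definite. If such a covector exists, $M$ is *strictly pseudoconvex* at $p$. Every 2-free germ is strictly pseudoconvex.

Let $M_0$ be the Bloom–Graham model of $(M,p)$ (see §2), and let $\mathfrak g_j$ be the space of its infinitesimal automorphisms of weight $j$. The model is *rigid* if $\mathfrak g_j=0$ for all $j\geq1$. It is *homogeneous* if its CR automorphisms act transitively. Equivalences and automorphisms of germs are understood to be formal holomorphic maps. This includes local biholomorphisms.

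### Known results

Beloshapka [B1] conjectured that totally nondegenerate models with $l\ge3$ are rigid. Gammel and Kossovskiy [GK] proved this for $l=3$. Gregorovič [G] and, independently, Sabzevari and Spiro [SS] proved it for $l\ge4$. The strongest result of this kind that I know is [G, Theorem 2.3]: a *homogeneous* $K$-free model with $4\le l\le 2K-2$ is rigid.

Rigidity is also known for homogeneous models with $n=1$ and $l\geq 3$ [MN, K1]. Apart from parabolic exceptions, it is known for homogeneous models in which $\mathfrak g_0$ acts irreducibly on $\mathfrak g_{-1}$ [K2].

Tumanov [T2] proved 2-jet determination for strictly pseudoconvex manifolds that are *Levi generating*, that is, have $l=2$. Bertrand and Meylan [BM] recently unified this with related results, again for $l=2$. Levi nondegeneracy alone does not imply 2-jet determination [GM].

### New results

**Theorem A.** *Let $M$ be 3-free at $p$, of any length, and let $\xi$ be a definite covector at $p$. An automorphism $\psi$ of $(M,p)$ with $d_p\psi|_{D_p}=\mathrm{id}$ and $\xi\circ d_p\psi=\xi$ is the identity. In particular, equivalences of $(M,p)$ are determined by their 1-jets. Moreover, $\dim\mathfrak g_j\le k_{j+2}$ for all $j\ge1$.*

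**Theorem B.**

1. *Let $M$ be $K$-free at $p$ with $K\ge3$, and of length $l$. Then*
$$\mathfrak g_j=0\quad\text{for all } j\ge\lfloor l/K\rfloor .$$
*An equivalence $\psi$ of $(M,p)$ is determined by the values $Y_1\cdots Y_s\psi(p)$, where $0\le s\le\lfloor l/K\rfloor$ and the $Y_i$ are sections of $D$.*
2. *For all $n\ge2$, $K\ge2$, $j\ge1$ and $l\ge K(j+1)$, there is a homogeneous $K$-free model of CR dimension $n$ and length $l$ with $\mathfrak g_j\ne0$.*

Together with [GK] for $(K,l)=(2,3)$, this gives the exact range of the rigidity phenomenon.

**Corollary.** *Let $n,K\ge2$ and $l\ge\max(3,K)$. All $K$-free models of CR dimension $n$ and length $l$ are rigid if and only if $l\le 2K-1$.*

**Theorem C.** *Let $M$ be strictly pseudoconvex at $p$, of any length $l$. Then equivalences of $(M,p)$ are determined by their 2-jets, and $\mathfrak g_j=0$ for $j>l$.*

Theorem C removes the Levi generating hypothesis from Tumanov's theorem in the smooth category. The results of [T2, BM] also cover finite smoothness, which we do not treat. Germs of smooth CR diffeomorphisms of Levi nondegenerate manifolds of finite type are determined by their Taylor series [KZ], so our uniqueness statements apply to them as well.

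Theorem A fails for 2-free germs, and the order 2 in Theorem C is optimal. Indeed, let $w$ be an $n\times n$ matrix. The 2-free quadric $w-w^*=2i\,zz^*$ has the automorphisms $(z,w)\mapsto(1+tw)^{-1}(z,w)$, $t\in\mathbb R$, all with the same 1-jet at $0$.

### Method

We show that the flow of $X\in\mathfrak g_j$ is rational in the time $t$, and we study its growth as $t\to\infty$. The rationality proof uses reflection and iteration along Segre varieties, as in [BER]; for birationality on homogeneous models see [B2]. Analytic discs and the Hopf lemma, in the spirit of [T1, BR], bound the growth from above. On the other hand, 3-freeness forces growth. The sharp bound comes from a construction of formal discs in a ring of differential polynomials.

## 2. Models

By the Bloom–Graham theorem ([BG]; [BER, Chapter IV]), there are holomorphic coordinates $(z,w)$ centred at $p$ in which $M$ is given by
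$$\operatorname{Im}w_\nu=\Pi_\nu(z,\bar z,u)+(\text{terms of weight}>m_\nu),\qquad u=\operatorname{Re}w .$$
Here $z_a$ has weight 1 and $w_\nu$ has weight $m_\nu\in[2,l]$. Exactly $k_r$ of the $m_\nu$ equal $r$. The real polynomial $\Pi_\nu$ has weight $m_\nu$ and involves only those $u$'s of smaller weight.

The model $M_0=\{\operatorname{Im}w=\Pi\}$ is of finite type at $0$, with the same numbers $k_r$ and the same Levi form. The space $\mathfrak g_j$ consists of the holomorphic polynomial vector fields of weight $j$ whose real parts are tangent to $M_0$.

Let $\mathcal A=\mathbb C[z,\bar z,u]$ be the ring of polynomial functions on $M_0\cong\mathbb R^{2n+k}$. We also regard it as the coordinate ring of the complexification $\mathcal M=\mathbb C^{2n+k}$. Put $\mathcal H=\mathbb C[z,w]$. The substitution $w=u+i\Pi$ is triangular, so
$$\mathcal A=\mathcal H[\bar z]=\bar{\mathcal H}[z]$$
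as polynomial rings. Let $L_a=\partial/\partial z_a$ in the second presentation and $\bar L_a=\partial/\partial\bar z_a$ in the first. These are the CR vector fields of $M_0$. Their brackets span the tangent space of $\mathcal M$ near $0$, and hence everywhere, by weighted dilation.

We identify $X\in\mathfrak g_j$ with the real derivation $X+\bar X$ of $\mathcal A$. It preserves $\mathcal H$ and $\bar{\mathcal H}$.

**Lemma 1.**

(a) *An ideal of $\mathcal A$ stable under all $L_a,\bar L_a$ is $0$ or $\mathcal A$.*

(b) *A rational function killed by all $L_a,\bar L_a$ is constant. In particular, $\mathcal H\cap\bar{\mathcal H}=\mathbb C$.*

(c) *If $X\in\mathfrak g_j$, $j\geq1$, and $Xz=0$, then $X=0$.*

*Proof.* Since the brackets span, every element of an ideal as in (a) vanishes to infinite order at each common zero of the ideal. This gives (a). A function as in (b) has zero differential. For (c), induction on $m_\nu$ gives $\operatorname{Im}(Xw_\nu)=X\Pi_\nu=0$. So $Xw_\nu$ is a constant of positive weight, and hence zero. ∎

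**Lemma 2.** *If $M_0$ is $K$-free, every polynomial in $z,\bar z$ of degree at most $K$ lies in $\mathcal H+\bar{\mathcal H}$.*

*Proof.* It suffices to treat a real homogeneous polynomial $g$ of degree $r\in[2,K]$. Adjoin to $M_0$ the equation $\operatorname{Im}w'=g$, with $w'$ of weight $r$, and call the resulting manifold $M_1$.

The value at $0$ of a bracket of length $s$ of the standard CR fields of $M_1$ lies in the span of the coordinate directions of weight $s$. If $M_1$ were of finite type, we would therefore have $\dim D_0^K(M_1)=\dim D_0^K(M_0)+1$, contradicting (1).

Hence the brackets span a hyperplane of $T_0M_1$ that projects isomorphically onto $T_0M_0$. By Nagano's theorem, the CR fields of $M_1$ are tangent to a real-analytic graph $\operatorname{Re}w'=f(z,\bar z,u)$ through $0$. Since $w'$ is CR, we get $\bar L_a(f+ig)=0$ for all $a$. The weight $r$ part of $f+ig$ thus lies in $\mathcal H$ and has imaginary part $g$. ∎

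Next we recall the standard reduction to the model. The manifold $M$ has a CR frame of the form $L_a+(\text{terms of weight}\ge0)$. By Lemma 1(b), a nonzero element of $\mathcal A$ of weight $m$ is sent to a nonzero constant by some product of $m$ of the fields $L_a,\bar L_a$. Therefore a formal series $f$ on $M$ has weighted order at least $m$ if and only if
$$Y_1\cdots Y_sf(0)=0\quad\text{for all $s<m$ and all sections $Y_i$ of $D$.}\tag{2}$$

**Lemma 3.** *Let $\psi\ne\mathrm{id}$ be an automorphism of $(M,0)$ with $d_0\psi|_{D_0}=\mathrm{id}$. Then there are $j\ge1$ and $0\ne X\in\mathfrak g_j$ such that, for each coordinate $f$ of weight $m$,*
$$f\circ\psi=f+Xf+(\text{terms of weight}>m+j).$$

*Proof.* Restriction to $M$ preserves the weighted order of holomorphic series, because $\mathcal H$ embeds in $\mathcal A$. By (2), $\psi$ preserves weighted order. Its weight-preserving part maps $M_0$ into $M_0$ and fixes $z$. That part is the identity, by the induction used for Lemma 1(c).

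Define $j$ and $X$ by the first nonzero weighted component of $\psi-\mathrm{id}$. Substitute $\psi$ in the $\nu$-th equation of $M$ and collect the terms of weight $m_\nu+j$. This gives $(X+\bar X)(\operatorname{Im}w_\nu-\Pi_\nu)=0$ on $M_0$. ∎

## 3. The flow is rational

In §§3–5, $M_0$ is strictly pseudoconvex and $\xi=\sum c_\nu\,du_\nu$ is a definite covector. After a linear change of $z$, and possibly a change of sign of $\xi$, there is $\omega\in\mathcal H$ of weight 2 with
$$\omega+\bar\omega=\sum_a z_a\bar z_a,\qquad d_0\omega=\frac1{2i}\sum_{m_\nu=2}c_\nu\,dw_\nu .$$

Fix $X\in\mathfrak g_j$ with $j\ge1$. The formal flow $\Phi=e^{tX}:\mathcal A\to\mathcal A[[t]]$ is a ring homomorphism. It commutes with conjugation, where $\bar t=t$, and it maps $\mathcal H$ into $\mathcal H[[t]]$. It preserves weights if $t$ is given weight $-j$. Put $Z_a=\Phi z_a$ and $W=\Phi\omega$, so that
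$$W+\bar W=\sum_a Z_a\bar Z_a.\tag{3}$$

**Proposition 4.** *For every $f\in\mathcal H$, the series $\Phi f$ is a rational function of $t$ over $\operatorname{Frac}\mathcal H$.*

*Proof.* For $x\in\mathcal M$, let $\mathcal R_x\subset\mathcal A[[t]]$ consist of the series whose partial derivatives on $\mathcal M$ of all orders $\geq 0$, evaluated at $x$, are rational series in $t$. This is a ring. It is closed under $L_a$ and $\bar L_a$, and under inversion of elements congruent to $1$ modulo $t$. Let
$$\Gamma=\{x\in\mathcal M:\Phi\mathcal A\subset\mathcal R_x\}.$$
Since $X$ raises weights, every derivative of $\Phi f$ at $0$ is a polynomial in $t$. So $0\in\Gamma$.

Suppose that $\Phi\bar{\mathcal H}\subset\mathcal R_x$. Differentiating (3) gives
$$\bar L_b\bar W=\sum_aZ_a\,\bar L_b\bar Z_a,$$
and the matrix $(\bar L_b\bar Z_a)$ is the identity modulo $t$. Hence $Z_a\in\mathcal R_x$. Since $\mathcal A=\bar{\mathcal H}[z]$, we get $x\in\Gamma$.

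The condition $\Phi\bar{\mathcal H}\subset\mathcal R_x$ depends only on $(\bar z,\bar w)(x)$. Thus $\Gamma$ is invariant under the complex flows of the $L_a$. Symmetrically, it is invariant under those of the $\bar L_a$. By Chow's connectivity theorem, $\Gamma=\mathcal M$.

Write $\Phi f=\sum f_mt^m$. By Kronecker's criterion, a series over a field is rational exactly when its Hankel matrix $(f_{a+b})_{a,b\ge0}$ has finite rank. So the algebraic sets $\{x:\operatorname{rank}(f_{a+b}(x))\le r\}$, $r\in\mathbb N$, cover $\mathcal M$. By Baire's theorem one of them is all of $\mathcal M$. Kronecker's criterion over $\operatorname{Frac}\mathcal H$ finishes the proof. ∎

The next lemma is classical and goes back to Fatou.

**Lemma 5.** *Let $S$ be a unique factorization domain, and let $f_1,\dots,f_n\in S[[t]]$ be rational over $\operatorname{Frac}S$. Their least common denominator, normalized to have constant term $1$, lies in $S[t]$.*

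*Proof.* Scale the denominator $Q$ to be primitive in $S[t]$. Bézout's identity for $Q,Qf_1,\dots,Qf_n$ gives $Qg=c$ with $g\in S[[t]]$ and $0\neq c\in S$. If a prime $\pi$ divides $c$, then it divides $g$, because $(S/\pi)[[t]]$ is a domain. Cancelling such primes, we may assume that $c$ is a unit. Then the constant term of $Q$ is a unit. ∎

Call a polynomial $1+q_1t+\dots+q_rt^r$ *admissible* if each $q_m$ lies in $\mathcal H$ and has weight $mj$. The normalized denominator in Lemma 5 is unique, so for weighted homogeneous series it is invariant under weighted dilations. Hence each $\Phi f$ with $f\in\mathcal H$ has an admissible denominator, and
$$Z_a=P_a/Q,\qquad Q=1+q_1t+\dots+q_rt^r\ \text{ admissible},\quad r=\deg_tQ,$$
where $P_a\in\mathcal H[t]$ and $\gcd(Q,P_1,\dots,P_n)=1$.

We will use the following fact:
$$\text{if $Q',Q''$ are admissible, then $Q'$ and $\bar Q''$ are coprime in $\mathcal A[t]$.}\tag{4}$$
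Indeed, a common factor lies in $\mathcal H[t]\cap\bar{\mathcal H}[t]=\mathbb C[t]$, and it divides $Q'(0,t)=1$.

For example, $P_0:=QW=\sum P_a\bar Z_a-Q\bar W$ has both an admissible denominator and the conjugate of one. So $P_0\in\mathcal H[t]$, and
$$P_0\bar Q+\bar P_0Q=\sum_{a=1}^nP_a\bar P_a.\tag{5}$$

For a rational function of $t$, let $\deg_t$ be the degree of the numerator minus that of the denominator. Put
$$N=\max_a\deg_tZ_a .$$
We shall expand rational functions in Laurent series at $t=\infty$, on which $L_a$ and $\bar L_a$ act coefficientwise. If $f\in\mathcal A$ has weight $m$, the coefficient of $t^s$ in this expansion of $\Phi f$ is a rational function of weight $m+sj$. It lies in $\operatorname{Frac}\mathcal H$ when $f\in\mathcal H$.

## 4. Analytic discs and the proof of Theorem C

A *disc* will mean a polynomial map $A:\mathbb C\to\mathbb C^{n+k}$ that sends the unit circle into $M_0$ and has $A(1)=0$. Every polynomial map $z(\zeta)$ with $z(1)=0$ is the $z$-component of a unique disc: one solves $\operatorname{Im}w_\nu=\Pi_\nu$ on the circle, with $w_\nu(1)=0$, in order of increasing weight. For $f\in\mathcal A$, the function $f\circ A$ on the circle is a trigonometric polynomial.

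**Lemma 6.** *For each $0\ne f\in\mathcal A$ there is a disc with $f\circ A\not\equiv0$ on the circle.*

*Proof.* Let $I\ne\mathcal A$ be the ideal of elements vanishing on the boundaries of all discs. Fix a disc $A$, an index $a$, and $c\in\mathbb C$. On the circle define
$$V(\zeta)=\kappa(\zeta)\,(L_az,L_aw)(A(\zeta)),\qquad\kappa(\zeta)=c(1-\zeta)\zeta^m .$$
Then $V(\zeta)$ is a complex tangent vector to $M_0$ at $A(\zeta)$. For large $m$, $V$ is a polynomial in $\zeta$.

For real $\varepsilon$, let $A_\varepsilon$ be the disc with the same $z$-component as $A+\varepsilon V$. The polynomial map $\partial_\varepsilon A_\varepsilon|_{\varepsilon=0}-V$ is tangent to $M_0$ along the circle, vanishes at $1$, and has zero $z$-component. By induction on the weight, its $w$-components are real on the circle, and so they vanish.

Thus for $f\in I$, differentiating $f\circ A_\varepsilon=0$ gives
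$$\kappa\,(L_af)\circ A+\bar\kappa\,(\bar L_af)\circ A=0 .$$
As $c$ is arbitrary, $L_af$ and $\bar L_af$ lie in $I$. By Lemma 1(a), $I=0$. ∎

**Lemma 7.** *There is $0\ne\rho\in\mathcal A$ with the following property. If $A$ is a disc with $\rho\circ A\not\equiv0$, then $Q(A(\zeta),t)\ne0$ for all $|\zeta|\le1$ and all real $t$ with $|t|$ sufficiently large.*

*Proof.* By (4), the ideal $(Q,\bar Q)$ of $\mathcal A[t]$ contains a nonzero $\rho\in\mathcal A$. Suppose $Q(A(\zeta),t)=0$ with $|\zeta|=1$ and $t$ real. Then $\rho(A(\zeta))=0$, which leaves finitely many $\zeta$. Each gives finitely many $t$, since $Q$ has constant term 1. So for large $|t|$ there are no zeros on the circle.

The variety $\{Q=P_1=\dots=P_n=0\}\subset\mathbb C^{n+k}\times\mathbb C$ has codimension at least 2. Its fibre $V_t\subset\mathbb C^{n+k}$ therefore has codimension at least 2 for all but finitely many $t$. Fix such a real $t$.

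Let $V'\subset\mathcal M$ be the common zero set of $Q,P_1,\dots,P_n$ at this $t$, and let $V''$ be that of their conjugates. In the coordinates $(z,w,\bar z)$ we have $V'=V_t\times\mathbb C^n$. So the ideal of each irreducible component of $V'$ is stable under the $\bar L_a$. Likewise, the ideal of each component of $V''$ is stable under the $L_a$. By Lemma 1(a), $V'$ and $V''$ have no common component. Hence $V'\cap V''$ has codimension at least 3.

By (5), the set $\Sigma=\{x\in M_0:Q(x,t)=0\}$ is the set of real points of $V'\cap V''$. It is thus a real algebraic set of codimension at least 3 in $M_0\cong\mathbb R^{2n+k}$, and $M_0\setminus\Sigma$ is simply connected. Consequently $Q(A(\cdot),t)$ has winding number zero on the circle. The argument principle completes the proof. ∎

**Proposition 8.** *If $d_0(X\omega)=0$, then $N\le0$.*

*Proof.* The field $X$ vanishes at $0$, so it preserves the square of the maximal ideal of $\mathcal H$ at $0$. Hence $d_0W=d_0\omega$ is independent of $t$.

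Suppose $\deg_tZ_a>0$ for some $a$. By Lemma 6, applied to a product, choose a disc $A$ on whose boundary neither $\rho$ nor the leading $t$-coefficients of $P_a$ and $Q$ vanish identically. Then $|Z_a(A(\zeta),t)|\to\infty$ as $t\to+\infty$, for all but finitely many $\zeta$ on the circle.

For large $t$, Lemma 7 shows that $f_t=W(A(\cdot),t)$ is holomorphic near the closed unit disc. We have $f_t(1)=0$ and $f_t'(1)=d_0\omega(A'(1))$. On the circle, $2\operatorname{Re}f_t=\sum_b|Z_b|^2$. Harnack's inequality gives $\operatorname{Re}f_t(x)\ge\frac{1-x}{1+x}\operatorname{Re}f_t(0)$ for $0<x<1$. Therefore
$$|d_0\omega(A'(1))|\ \ge\ \tfrac12\operatorname{Re}f_t(0)\ \ge\ \frac1{8\pi}\int_0^{2\pi}|Z_a(A(e^{i\theta}),t)|^2\,d\theta .$$
The integral tends to infinity by Fatou's lemma, a contradiction. ∎

**Proof of Theorem C.** If an automorphism $\psi\neq\mathrm{id}$ has the 2-jet of the identity, then the field given by Lemma 3 has zero 2-jet at $0$. So it suffices to show that $X\in\mathfrak g_j$, $j\geq1$, vanishes if $j>l$ or if its 2-jet at $0$ is zero. In both cases $d_0(X\omega)=0$, so $N\le0$.

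We claim that each $q_m$ vanishes at $0$ to ordinary order at least $m+1$. If $j>l$, this holds because $q_m$ has weight $mj>ml$. If the 2-jet of $X$ is zero, then $X$ raises the order of vanishing by at least 2. Writing $x=(z,w)$, the series $Z_a(\varepsilon x,\varepsilon^{-2}t)$ then lie in $\mathcal H[\varepsilon][[t]]$. Their normalized least common denominator is $Q(\varepsilon x,\varepsilon^{-2}t)$. By Lemma 5, $\varepsilon^{-2m}q_m(\varepsilon x)$ is a polynomial, which proves the claim.

Suppose $r\ge1$. Choose a disc with $(\rho q_r)\circ A\not\equiv0$, and put $a_m(s)=q_m(A(e^{is}))=O(s^{m+1})$. The roots of
$$\tau^r+a_1(s)\tau^{r-1}+\dots+a_r(s)=0$$
are $O(|s|^{1+1/r})$, and $a_r\not\equiv0$. By Puiseux's theorem there is a root
$$\tau(s)=cs^\mu(1+o(1)),\qquad c\ne0,\quad\mu>1 .$$
Along every sufficiently small semicircle about $0$ in $\{\operatorname{Im}s>0\}$, the argument of $\tau(s)$ varies by more than $\pi$. So $\tau(s)$ takes arbitrarily small nonzero real values at points with $|e^{is}|<1$. At these points $Q(A(e^{is}),1/\tau(s))=0$, contradicting Lemma 7.

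Hence $Q=1$. Since $N\le0$, we get $Z=z$. Thus $Xz=0$, and $X=0$ by Lemma 1(c). ∎

## 5. Proof of Theorem A

**Proposition 9.** *If $M_0$ is 3-free and $X\ne0$, then $N\ge1$.*

*Proof.* By Lemma 2, $z_c\bar z_a^2=h+\bar g$ with $h,g\in\mathcal H$. Applying $\Phi$ and then $L_b$ gives
$$\bar Z_a^2\,L_bZ_c=L_b\Phi h .$$
The right side has an admissible denominator, and $Q^2L_bZ_c\in\mathcal A[t]$. By (4), $\bar Q^2$ divides $\bar P_a^2\cdot Q^2L_bZ_c$ for every $a$. Since $\gcd(\bar Q,\bar P_1,\dots,\bar P_n)=1$, it divides $Q^2L_bZ_c$. Thus
$$L_bZ_c=\beta\,U_{bc},\qquad\beta=(\bar Q/Q)^2,\qquad U_{bc}\in\mathcal A[t],\qquad U_{bc}|_{t=0}=\delta_{bc}.$$

Suppose $N\le0$. Since $\deg_t\beta=0$, the $U_{bc}$ do not depend on $t$, so $U_{bc}=\delta_{bc}$. The chain rule in $\mathcal A=\bar{\mathcal H}[z]$ and its conjugate give
$$L_b\Phi f=\beta\,\Phi(L_bf),\qquad\bar L_b\Phi f=\bar\beta\,\Phi(\bar L_bf)\qquad(f\in\mathcal A).\tag{6}$$

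We show that $\deg_t\Phi f\le0$ for all $f$, by induction on the weight of $f$. If the degree were positive, then (6) and the induction hypothesis would show that the leading coefficient at $t=\infty$ is killed by all $L_b,\bar L_b$. That coefficient is nonzero and has positive weight, contrary to Lemma 1(b).

Evaluation at $t=\infty$ therefore defines a unital homomorphism $\Phi_\infty:\mathcal A\to\operatorname{Frac}\mathcal A$. Since $\beta(\infty)\ne0$, equation (6) shows that its kernel is stable under all $L_b,\bar L_b$. By Lemma 1(a), $\Phi_\infty$ is injective. But $\Phi(Xf)=\partial_t\Phi f$ vanishes at $t=\infty$. Hence $Xf=0$ for all $f$, a contradiction. ∎

**Proof of Theorem A.** By Propositions 8 and 9, the real linear map
$$X\longmapsto 2i\,d_0(X\omega)=\sum_{m_\nu=2}c_\nu\,d_0(Xw_\nu)\tag{7}$$
is injective on $\mathfrak g_j$ for each $j\ge1$. Its values are combinations of the $dw_\nu$ of weight $j+2$. The coefficients are real, because the linear part of $X$ preserves $T_0M_0=\{\operatorname{Im}w=0\}$. So $\dim\mathfrak g_j\le k_{j+2}$.

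Now let $\psi$ satisfy the hypotheses of the theorem, and put $\Lambda=\sum_\nu c_\nu w_\nu$. The differential of $\Lambda\circ\psi-\Lambda$ at $0$ vanishes on $T_0M$, and hence vanishes because $M$ is generic. If $\psi\ne\mathrm{id}$, take $0\neq X\in\mathfrak g_j$ from Lemma 3. The weight $j+2$ part of that differential is the image of $X$ under (7). This contradicts injectivity. ∎

## 6. Proof of Theorem B(1)

**Proposition 10.** *Let $M_0$ be any model of finite type and length $l$. Let $K\ge3$ and $d\ge1$. Suppose that $y,h,g\in\operatorname{Frac}\mathcal H$ are weighted homogeneous of weights $d,Kd,Kd$, that $y\ne0$, and that*
$$y^{K-1}\bar y=h+\bar g.\tag{8}$$
*Then $Kd\le l$.*

The idea is to attach a formal strip to $M_0$, with a growth rate that is resonant in weight $Kd$ but not in the weights of the coordinates. The homomorphisms $\alpha_0,\alpha_1$ below play the role of its two edges.

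*Proof.* Suppose $Kd>l$ and put $\lambda=\pi/(Kd)$. Then $\sin m\lambda\ne0$ for $1\le m\le l$.

Let $R$ be the complex polynomial ring in the variables $x_a^{(r)},\bar x_a^{(r)}$, where $1\le a\le n$ and $r\ge0$, with the evident conjugation. Give every variable degree 1, and let $R_m$ be the part of degree $m$. Let $E$ be the Euler derivation, equal to $m$ on $R_m$. Let $\partial$ be the derivation with $\partial x_a^{(r)}=x_a^{(r+1)}$ and $\partial\bar x_a^{(r)}=\bar x_a^{(r+1)}$. Put $F=\operatorname{Frac}R$. With $\varepsilon$ a real formal parameter,
$$\sigma=e^{i\lambda E}e^{i\varepsilon\partial}$$
is an automorphism of $R[[\varepsilon]]$ and of $F((\varepsilon))$. It satisfies $\overline{\sigma f}=\sigma^{-1}\bar f$.

**Step 1.** *There are homomorphisms $\alpha_0,\alpha_1:\mathcal A\to R[[\varepsilon]]$ that commute with conjugation, send weight $m$ into $R_m[[\varepsilon]]$, and satisfy*
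$$\alpha_0z_a=x_a^{(0)},\qquad\alpha_1=\sigma\alpha_0\ \text{ on }\mathcal H,\qquad\alpha_1=\sigma^{-1}\alpha_0\ \text{ on }\bar{\mathcal H}.$$

The values on $z,\bar z$ are prescribed. We define the real elements $\alpha_0u_\nu,\alpha_1u_\nu$ by induction on $m=m_\nu$. On $R_m[[\varepsilon]]$ write $\sigma=C+iS$, where $C=\cos(m\lambda+\varepsilon\partial)$ and $S=\sin(m\lambda+\varepsilon\partial)$. The condition $\alpha_1w_\nu=\sigma\alpha_0w_\nu$ reads
$$S\alpha_0u_\nu=\alpha_1\Pi_\nu-C\alpha_0\Pi_\nu,\qquad\alpha_1u_\nu=C\alpha_0u_\nu-S\alpha_0\Pi_\nu .$$
This is solvable, since $\sin m\lambda\ne0$ makes $S$ invertible.

**Step 2.** *The homomorphism $\alpha_0$ is injective.*

Fix $a$. Let $T$ be a commutative $\mathbb C$-algebra and let $s\in T[[\varepsilon]]$. Extend $E$, $\partial$ and $\sigma$ to be $T$-linear. Consider pairs of $\mathbb C$-linear maps $\Delta_0,\Delta_1:\mathcal A\to(R\otimes T)[[\varepsilon]]$ that send weight $m$ into $(R_{m-1}\otimes T)[[\varepsilon]]$ and satisfy
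$$\begin{gathered}
\Delta_\iota(ff')=\alpha_\iota(f)\,\Delta_\iota f'+\alpha_\iota(f')\,\Delta_\iota f\quad(\iota=0,1),\\
\Delta_0z_b=\delta_{ab},\qquad\Delta_0\bar z_b=0,\\
\Delta_1=s\sigma\Delta_0\ \text{ on }\mathcal H,\qquad\Delta_1=\sigma^{-1}\Delta_0\ \text{ on }\bar{\mathcal H}.
\end{gathered}\tag{9}$$
The last line need only be imposed on generators. Subtracting its equations for $w_\nu$ and $\bar w_\nu$ expresses $(s\sigma-\sigma^{-1})\Delta_0u_\nu$ in terms of the values on generators of lower weight. Either equation then gives $\Delta_1u_\nu$. Hence (9) has exactly one solution whenever $se^{2i(m-1)\lambda}-1$ is a unit of $T[[\varepsilon]]$ for $2\le m\le l$. This holds in the following three cases.

(i) $T=\mathbb C$ and $s=0$. The solution is $(\alpha_0L_a,\,0)$.

(ii) $T=\mathbb C[\theta]$ and $s=q^2$, where $q=e^{i\lambda+i\varepsilon\theta}$. Let $\delta:R\to R[\theta]$ be the derivation that sends $x_a^{(r)}$ to $\theta^r$ for all $r$ and kills the other variables. Then $\delta E=(E+1)\delta$ and $\delta\partial=(\partial+\theta)\delta$, so $\delta\sigma=q\sigma\delta$. The solution is therefore $(\delta\alpha_0,\,q\,\delta\alpha_1)$.

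(iii) $s$ is an indeterminate, and $T$ is the ring of rational functions of $s$ that are regular at $0$ and at $e^{2i\lambda}$.

Let $(\Delta_0,\Delta_1)$ be the solution in case (iii). By uniqueness, the substitutions $s=0$ and $s=q^2$ carry it to the solutions in cases (i) and (ii).

The substitution $s=q^2$ is injective on $(R\otimes T)[[\varepsilon]]$. Indeed, it sends $\sum_m\varepsilon^mb_m(s)$ to $\sum_{m,r}b_{m,r}\,\varepsilon^{m+r}\theta^r$, where the $b_{m,r}\in R$ are the Taylor coefficients of $b_m(e^{2i\lambda+2iv})$ at $v=0$. The monomials $\varepsilon^{m+r}\theta^r$ are distinct.

Now suppose $\alpha_0f=0$. Then $\delta\alpha_0f=0$, so $\Delta_0f=0$. Setting $s=0$ gives $\alpha_0L_af=0$. Thus $\ker\alpha_0$ is stable under every $L_a$, and by conjugation under every $\bar L_a$. By Lemma 1(a) it is zero.

**Step 3.** By Step 2, neither $\alpha_0$ nor $\alpha_1$ kills a nonzero element of $\mathcal H$ or of $\bar{\mathcal H}$. So both can be applied to (8), with values in $F((\varepsilon))$. Write
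$$Y=\alpha_0y=\varepsilon^v\eta+O(\varepsilon^{v+1}),\qquad 0\ne\eta\in F .$$
The coefficients of $Y$ are homogeneous of degree $d$. Those of $\alpha_0h$ and $\alpha_0\bar g$ have degree $Kd$, and in that degree $\sigma=-e^{i\varepsilon\partial}$. Adding the two images of (8) gives
$$Y^{K-1}\bar Y+(\sigma Y)^{K-1}\sigma^{-1}\bar Y=(1-e^{i\varepsilon\partial})\alpha_0h+(1-e^{-i\varepsilon\partial})\alpha_0\bar g .$$
Every coefficient on the right lies in $\partial F$. The coefficient of $\varepsilon^{Kv}$ on the left is $(1+e^{i\pi(K-2)/K})\,\eta^{K-1}\bar\eta$, and the numerical factor is nonzero. Hence
$$\ell:=\eta^{K-1}\bar\eta=\partial\gamma$$
for some nonconstant $\gamma\in F$.

Let $r$ be the largest superscript of a variable on which $\gamma$ depends. Let $F_r$ be the field generated by the variables with superscript at most $r$. Then $\ell$ and $\bar\ell$ are polynomials of degree exactly one over $F_r$ in the remaining variables. So they are primes of a polynomial ring with fraction field $F$, and the $\ell$-adic valuation of $\ell\bar\ell$ is 1 or 2. But $\ell\bar\ell=(\eta\bar\eta)^K$, so this valuation is divisible by $K\ge3$. This is a contradiction. ∎

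**Proof of Theorem B(1).** Note that $K\le l$, so $\lfloor l/K\rfloor\geq1$. Let $0\ne X\in\mathfrak g_j$ with $j\ge1$. By Proposition 9, $N\ge1$. Choose $a$ with $\deg_tZ_a=N$, and expand $Z_a=yt^N+\cdots$ at infinity. Then $0\ne y\in\operatorname{Frac}\mathcal H$ has weight $d=1+Nj$.

By Lemma 2, $z_a^{K-1}\bar z_a=h_0+\bar g_0$ with $h_0,g_0\in\mathcal H$ of weight $K$. Apply $\Phi$ and take the coefficient of $t^{KN}$ at infinity. This gives an identity (8), so Proposition 10 yields
$$K(j+1)\le K(1+Nj)\le l .$$
Thus $j<\lfloor l/K\rfloor$.

Suppose two equivalences $\psi_1,\psi_2$ have the same derivatives along $D$ at $p$ up to order $\lfloor l/K\rfloor$. By (2), the components of $\psi_1-\psi_2$ have weighted order greater than $\lfloor l/K\rfloor$. The same then holds for $\psi_2^{-1}\psi_1-\mathrm{id}$. If $\psi_1\ne\psi_2$, Lemma 3 gives a nonzero $X\in\mathfrak g_j$. By Lemma 1(c), $Xz\ne0$, so $j+1>\lfloor l/K\rfloor$. This contradicts the bound just proved. ∎

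## 7. Proof of Theorem B(2)

Put $d=j+1$, so that $Kd\le l$. Give $\mathfrak f$ a second grading, called *height*, in which $e_2,\bar e_2$ have height $d$ and the other generators have height 1. Let $\mathfrak m_{\mathbb C}$ be the quotient of $\mathfrak f$ by the components of height greater than $l$, and let $\mathfrak m$ be its real form.

Brackets of length at most $K$ have height at most $Kd\le l$, so $\mathfrak f_{\le K}$ injects into $\mathfrak m_{\mathbb C}$. Brackets of length greater than $l$ vanish in $\mathfrak m_{\mathbb C}$. On the other hand, $(\operatorname{ad}e_1)^{l-1}\bar e_1$ does not vanish there: it has height $l$, and $e_1,\bar e_1$ generate a free Lie subalgebra of $\mathfrak f$.

Let $G=\exp\mathfrak m$, with the CR structure spanned by the left-invariant fields $L_a$ corresponding to the $e_a$. It is $K$-free and has length $l$. By Naruki's embedding (see [G, §3.3]), $G$ is CR equivalent to a homogeneous model. The coordinates of weight one can be taken to be the functions $z_a$ that vanish at the identity and satisfy $L_bz_a=\delta_{ab}$ and $\bar L_bz_a=0$.

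Consider the new CR frame
$$L_1'=L_1+d\cdot z_1^{d-1}L_2,\qquad L_a'=L_a\quad(a\ge2).$$
These fields commute. In exponential coordinates graded by height, each $L_a'$ is a polynomial vector field that lowers height by the same amount as $L_a$. All coordinates have height at most $l$, so a polynomial vector field that lowers height by more than $l$ is zero. Therefore $e_a\mapsto L_a'$, $\bar e_a\mapsto\bar L_a'$ defines a homomorphism from $\mathfrak m$ to the real-analytic vector fields on $G$.

The new frame spans the same bracket-generating distribution as the old one. So evaluation of these fields at the identity is surjective, and hence bijective. Two locally simply transitive realizations of a Lie algebra are locally equivalent. Thus there is a real-analytic local diffeomorphism $\psi$ fixing the identity with $\psi_*L_a=L_a'$. It is a CR automorphism, so it extends to a local biholomorphism.

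The functions $z_1,\ z_2-z_1^d,\ z_3,\dots,z_n$ are CR, vanish at the identity, and are dual to the frame $L'$. They therefore pull back under $\psi$ to $z_1,\dots,z_n$. In other words,
$$z\circ\psi=(z_1,\ z_2+z_1^d,\ z_3,\dots,z_n).$$
By Lemmas 3 and 1(c), the leading term of $\psi-\mathrm{id}$ is a nonzero element of $\mathfrak g_{d-1}=\mathfrak g_j$. ∎

This automorphism agrees with the identity along $D$ up to order $d-1$. Taking $d=\lfloor l/K\rfloor$ when $l\ge 2K$ shows that the order of differentiation in Theorem B(1) is optimal. The same examples show that the condition on $\xi$ in Theorem A cannot be dropped.
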